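\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}
\title{Exotic symplectic $K3$ surfaces with prescribed symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite symplectic automorphism groups of $K3$ surfaces whose actions persist on symplectic
homotopy $K3$ surfaces with nonzero canonical class are determined, apart from two of the $79$
groups. It is shown that such an action is topologically conjugate to a symplectic action on a
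manifold whose Seiberg-Witten basic classes span a lattice of rank $r$ if and only if $r$ is at
most the Witt index of the invariant lattice. Modulo a normal subgroup of odd order, the same
bound is obtained for every finite symplectic action which is trivial on $H^+$. In particular
$(\Z_2)^4$ acts on maximally exotic $K3$ surfaces and $A_5$ acts on exotic ones, which settles
questions of Chen and Kwasik. The main tool is an equivariant knot surgery for tori with
noncyclic stabilizer.
\end{abstract}

\maketitle

\section{Introduction}

The topological $K3$ surface carries infinitely many smooth structures, and the standard one
has a rich and well understood collection of finite symmetry groups. This makes it a natural
place to ask how much symmetry an exotic $4$-manifold can keep. Let $X$ be a symplectic homotopy
$K3$ surface, that is, a symplectic $4$-manifold orientation-preservingly homeomorphic to a $K3$
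surface. Chen and Kwasik \cite{CK3} deduced from the work of Taubes that the Seiberg-Witten basic
classes of $X$ span an isotropic lattice $L_X\subset H^2(X;\Z)$, and proposed its rank
$r_X\in\{0,1,2,3\}$ as a measure of exoticness. One has $r_X=0$ exactly when $c_1(K_X)=0$, and
$X$ is called maximally exotic when $r_X=3$.

All group actions below are effective. By a {\em Mukai action} we mean a holomorphic action of
a finite group $G$ on a complex $K3$ surface $S$ which fixes the holomorphic $2$-form. The
groups which occur are called symplectic $K3$ groups. There are $79$ nontrivial ones, and they and
their actions were classified by Nikulin, Mukai, Xiao and Hashimoto \cite{N,Mu,Xiao,H}.
Writing $\Lambda=H^2(S;\Z)$, we set
$$
\mu(G)=2+\text{rank}\,\Lambda^G,\qquad
w(G)=\max\{\text{rank}\,L : L\subset\Lambda^G \text{ is isotropic}\}.
$$
Both numbers depend only on the abstract group (see Section 2). The lattice $\Lambda^G$ has
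signature $(3,\mu(G)-5)$, and $w(G)$ is its Witt index.

Earlier work found mostly obstructions. In \cite{CK2} several symplectic $K3$ groups were shown
not to act on a certain family of maximally exotic $K3$ surfaces. In \cite{CK3} it was proved
that a symplectic action of $L_2(7)$, $A_6$, $M_{20}$, $A_{4,4}$, $T_{192}$ or $T_{48}$ forces
$r_X=0$, the underlying reason being that $\mu([G,G])=5$ for these groups. Chen \cite{C2} later
characterized the standard smooth structure by a particular symplectic symmetry of order $96$.
In the other direction, \cite{CK3} used the knot surgery of Fintushel and Stern \cite{FS1} to
make $(\Z_2)^3$ act on maximally exotic $K3$ surfaces; see \cite{HNP} for a related construction
with free actions. Chen and Kwasik explained that the Smith conjecture stops their construction
at $(\Z_2)^4$. They asked whether $(\Z_2)^4$ can act symplectically with $r_X>0$, and whether any
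group not contained in $(\Z_2)^3$ can do so with $r_X=3$. They also asked whether a symplectic
$A_5$-action forces $r_X=0$ (see \cite{C1}, Section 3). These are special cases of the following

\vspace{2mm}

{\bf Problem} \hspace{2mm} {\it Given a finite group $G$, which values of $r_X$ occur among the
symplectic homotopy $K3$ surfaces on which $G$ acts symplectically?}

\vspace{2mm}

Our main theorem solves the problem for actions of the topological type of a Mukai action,
with two exceptions. Let $B$ be the group of upper triangular matrices in $PSL_3(\F_4)$, which
has order $192$ and is denoted by $4^2A_4$ in \cite{Xiao}. Let $P\subset B$ be its Sylow
$2$-subgroup.

\begin{theorem}\label{main}
Let a Mukai action of $G$ on $S$ be given, where $G\not\cong P,B$, and let $r\geq 0$. The
following are equivalent.
\begin{itemize}
\item[(1)] There is a symplectic homotopy $K3$ surface $X$ with $r_X=r$ and a symplectic
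$G$-action, such that $X$ is equivariantly homeomorphic to $S$.
\item[(2)] $r\leq w(G)$.
\end{itemize}
For $1\leq r\leq w(G)$ there are infinitely many pairwise non-diffeomorphic such $X$.
\end{theorem}

The values of $w$ are as follows. Here $D_n$ is dihedral of order $n$, and
$A_{3,3}=(\Z_3)^2\rtimes\{\pm1\}$.
\begin{itemize}
\item $w(G)=3$ for the subgroups of $(\Z_2)^4$, $\Z_2\times D_8$, $A_{3,3}$, $D_{10}$ and $D_{12}$.
\item $w(G)=2$ for the remaining subgroups of $(\Z_2)^2\wr\Z_2$ and $Q_8\ast Q_8$.
\item $w(G)=1$ for all other groups with $\mu(G)>5$, for example $A_5$.
\item $w(G)=0$ when $\mu(G)=5$.
\end{itemize}
Thus $(\Z_2)^4$ acts even with $r_X=3$, as do several nonabelian groups, and $A_5$ does not
force $r_X=0$. This answers the three questions above.

\vspace{2mm}

The difficulty in the proof is the following. An equivariant knot surgery replaces a
neighborhood of a torus $T$ by $\s^1\times(\text{knot exterior})$, and the stabilizer $N$ of $T$ has
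to act on the new piece. A cyclic group can act on the $\s^1$-factor, but the available tori often
have $N=\Z_m\times\Z_n$ with $m>1$. We first replace $T$ by $n$ tori which wind around it, in the
manner of the braided tori of \cite{FS2}, so that $\Z_n$ permutes them freely. The stabilizers
are now cyclic. However, the new tori link one another, and surgery along them will in general
create fundamental group. We prevent this by twisting the gluing $m$ times. The twist is
compatible with the action of $\Z_m$, and in the computation of $\pi_1$ it replaces the trefoil
group by the group of the $m$-twist-spun trefoil \cite{Z}. There the longitude is trivial for $m\leq 2$ and has
order at most $2$ for $m=3$, and the fundamental group collapses. Twist spinning was used in
a similar spirit by Giffen \cite{Gi}, by Kim \cite{K}, and by Fintushel, Stern and
Sunukjian \cite{FSS}.

\vspace{2mm}

Next we drop the assumption on the topological type of the action. Every finite symplectic
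symmetry group of $X$ has a normal subgroup $G$ with cyclic quotient and $b_2^+(X/G)=3$
(\cite{CK3}, Lemma 2.1), and we restrict attention to such groups.

\begin{theorem}\label{bound}
Let a finite group $G$ act symplectically on a symplectic homotopy $K3$ surface $X$ with
$b_2^+(X/G)=3$. Then $G$ has a normal subgroup $C$ of odd order such that $G/C$ is a symplectic
$K3$ group and $r_X\leq w(G/C)$.

Consequently, a finite group $G\not\cong P,B$ with no nontrivial normal subgroup of odd order has
such an action with $r_X=r$ if and only if it is a symplectic $K3$ group and $0\leq r\leq w(G)$.
\end{theorem}

For $A_5$ this replaces the bound $r_X\leq 3$ of \cite{CK3} by the sharp bound $r_X\leq 1$.
Our last result says that the numerical condition behind \cite{CK3} is exactly the right one.

\begin{theorem}\label{mu}
A symplectic $K3$ group $G\not\cong P,B$ acts symplectically, with $b_2^+(X/G)=3$, on some
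symplectic homotopy $K3$ surface $X$ with $r_X>0$ if and only if $\mu(G)>5$.
\end{theorem}

We do not address the problem of whether $r_X=0$ implies that $X$ is diffeomorphic to the $K3$
surface. The following are also left open.

\vspace{2mm}

{\bf Questions} {\it

(1) Can $P$ or $B$ act symplectically, with $b_2^+(X/G)=3$, on a symplectic homotopy $K3$ surface
with $r_X=1$? (Only simple connectivity is missing, cf. Remark \ref{exc}.)

(2) What is the analog of Theorem \ref{main} for automorphism groups which do not fix the
holomorphic $2$-form?}

\vspace{2mm}

Section 2 contains the surgery construction and the proof of Theorem \ref{main}. Theorems
\ref{bound} and \ref{mu} are proved in Sections 3 and 4.

\section{Proof of Theorem \ref{main}}

We begin with the results on Mukai actions that will be used. A root is a vector of square $-2$,
and $\Lambda_G$ is the orthogonal complement of $\Lambda^G$.

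\begin{itemize}
\item[(F1)] (Nikulin \cite{N}; see \cite{H}, Section 2.) A finite group $G$ of isometries of the $K3$
lattice comes from a Mukai action if and only if $\Lambda_G$ is negative definite and has no
roots. Mukai actions are pseudofree, i.e., free outside a finite set. The noncyclic abelian
symplectic $K3$ groups with two generators are $\Z_2\times\Z_n$ for $n=2,4,6$, $(\Z_3)^2$ and
$(\Z_4)^2$.
\item[(F2)] (Hashimoto \cite{H}; see also \cite{W}.) If $\mu(G)>5$ and $G\not\cong Q_8$, any two
Mukai actions of $G$ are equivariantly diffeomorphic, up to an automorphism of $G$. The group $Q_8$ has two
classes of actions, with $2$ and $4$ fixed points respectively.
\item[(F3)] (The tables in \cite{Xiao} and in \cite{H}, Section 10.)
\begin{itemize}
\item[(a)] If $\mu(G)=6$, then $\Lambda^G$ contains a nonzero isotropic vector.
\item[(b)] Suppose $A_4\not\subset G$. If $\mu(G)\geq 8$, then $G$ embeds in $(\Z_2)^4$,
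$\Z_2\times D_8$, $A_{3,3}$, $D_{10}$ or $D_{12}$. If $\mu(G)=7$, then $G$ embeds in
$(\Z_2)^2\wr\Z_2$ (Xiao's $2^4C_2$) or in $Q_8\ast Q_8$.
\item[(c)] $\Lambda^{A_4}\otimes\Q$ is the sum of a hyperbolic plane and the anisotropic form
$\langle 1,1,-3,-3\rangle$.
\item[(d)] $\mu((\Z_4)^2)=6$, and the group of all isometries of $\Lambda$ fixing the invariant
lattice of $(\Z_4)^2$ pointwise is isomorphic to $B$.
\item[(e)] The only groups with $\mu(G)=5$ having a nontrivial normal subgroup of odd order are
$N_{72}$ and $M_9$.
\end{itemize}
\end{itemize}

The implication (1)$\Rightarrow$(2) of Theorem \ref{main} is the case $L=L_X$ of the next lemma.

\begin{lemma}\label{fixed}
Let a finite group $G$ act smoothly on a homotopy $K3$ surface $X$ with $b_2^+(X/G)=3$. Then $G$
acts trivially on every invariant isotropic sublattice $L\subset H^2(X;\Z)$.
\end{lemma}

\begin{proof}
For an invariant metric, the projection of $L$ to the space $H^+$ of self-dual harmonic forms is
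equivariant and injective, and $G$ acts trivially on $H^+$.
\end{proof}

We now describe the local model of the surgery. Let $T=(\R/\Z)^2$ and $U=T\times D^2$, with
coordinates $(\theta,\varphi,z)$. Let $N=\Z_m\times\Z_n$, where $m\mid n$, act on $U$ by translating
$\theta$ by multiples of $1/m$ and $\varphi$ by multiples of $1/n$. Put $\zeta=ze^{-2\pi i\varphi}$,
and for a small $\epsilon>0$ consider the disjoint tori
$$
\Sigma_j=\{\zeta=\epsilon e^{2\pi ij/n}\},\qquad j=1,\dots,n.
$$
Each is preserved by $\Z_m$, and $\Z_n$ permutes them cyclically. In the coordinates
$(\theta,\varphi,\zeta)$, the complement of their tubular neighborhoods is the product of a torus
and a disk with $n$ holes. Let $a$ and $h$ be the $\theta$-circle and the $\varphi$-circle of this
product. Let $\nu_1,\dots,\nu_n$ be loops around the holes whose product is the outer boundary.
The fundamental group of the torus $T=\{z=1\}\subset\partial U$ is then generated by
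\begin{equation}\label{ab}
a \quad\text{and}\quad h(\nu_1\cdots\nu_n)^{-1}.
\end{equation}

Let $Y$ be the exterior of a trefoil, with meridian $x$ and longitude $\ell$, and let $s$ be the
circle factor of $\s^1\times Y$. We define $U'$ by replacing the neighborhood of each $\Sigma_j$
with a copy of $\s^1\times Y$, attached by the linear map of $3$-tori
\begin{equation}\label{glue}
s\mapsto ah^m,\qquad x\mapsto h,\qquad \ell\mapsto\nu_j^{\pm1}.
\end{equation}
The sign is dictated by the orientations. Translation by $\frac1m s$ corresponds to
translation by $\frac1m a+h$, which is the same map as translation by $\frac1m a$. Hence the
action of $\Z_m$ extends over $\s^1\times Y$ by rotation of $\s^1$. We choose the gluing at
$\Sigma_1$ and transport it by $\Z_n$ to the other tori. Then $N$ acts freely on $U'$, and
$\partial U'=\partial U$.

\begin{lemma}\label{block}
(1) The complex $C_\ast(U',T)$ of free $\Z[N]$-modules is acyclic and has trivial Whitehead torsion.

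(2) If $m\leq 2$ or $m=n=3$, then $\pi_1(U')$ is normally generated by the image of $\pi_1(T)$.
\end{lemma}

\begin{proof}
(1) Let $\psi:Y\rightarrow\s^1\times D^2$ be a homology equivalence which restricts to a
diffeomorphism of the boundaries, taking $x$ to $\s^1$ and $\ell$ to $\partial D^2$. The maps
$\text{id}\times\psi$ extend by the identity to an $N$-map $U'\rightarrow U$. Its algebraic mapping cone is,
up to simple equivalence, induced from the $\Z[\Z_m]$-complex $C_\ast(\s^1)\otimes_\Z\text{Cone}(\psi)$.
The second factor is an acyclic complex over $\Z$, and the Whitehead group of the trivial group
vanishes. So $U'\rightarrow U$ induces a simple chain equivalence. The composite
$T\rightarrow U'\rightarrow U$ does too, and (1) follows.

(2) Let $\Gamma$ be the quotient of $\pi_1(U')$ by the normal closure of $\pi_1(T)$. By (\ref{ab}),
(\ref{glue}) and van Kampen's theorem, $\Gamma$ is generated by the images $\Gamma_1,\dots,\Gamma_n$ of
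the trefoil groups. In $\Gamma_j$ the meridian equals $h$, the longitude equals $\nu_j^{\pm1}$,
and $h^m$ is central. Moreover
$$
h=\nu_1\cdots\nu_n .
$$
It suffices to show that every $\nu_j$ is trivial, for then $h=1$, and a knot group is normally
generated by its meridian.

Write $\pi_1(Y)=\langle x,y\mid xyx=yxy\rangle$. The element $c=(xyx)^2$ is central, and
$\ell=cx^{-6}$ up to inversion. Once $x^m$ is made central we have $y^m=x^m$, because $y$ is conjugate
to $x$. If $m=1$, the group becomes cyclic and $\ell=1$. If $m=2$, then
$$
c=xyx^2yx=x^2\cdot xy^2x=x^6,
$$
so again $\ell=1$.

Let $m=n=3$. Since $c$ is central, it equals its conjugate $(x^2y)^2$, and by symmetry it equals
$(y^2x)^2$. Dividing by $x^6=y^6$ gives $\ell=(x^{-1}y)^2=(y^{-1}x)^2$, so $\ell^2=1$. Thus
$\nu_j^2=1$ for each $j$. As $h$ commutes with the $\nu_j$, the relation $\nu_1\nu_2=h\nu_3$ gives
$(\nu_1\nu_2)^2=h^2$. Conjugation by $\nu_1$ inverts the left side and fixes the right side, so
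$h^4=1$. Therefore $h=h^{-3}$ is central in $\Gamma_j$. It follows that $\Gamma_j$ is cyclic, and
$\nu_j=1$.
\end{proof}

Let a finite group $G$ act symplectically and pseudofreely on a closed symplectic $4$-manifold $M$
with $b_2^+>1$. We call a symplectic torus $T\subset M$ {\em admissible} if it lies in the free
part of the action, its translates are equal or disjoint, and it is given a normal framing which is
invariant under its stabilizer $N$. Since $T\rightarrow T/N$ is a covering of tori, a thin
neighborhood $U$ of $T$ is then identified with the model above. We call $T\times\{1\}\subset\partial U$
the push-off of $T$.

Fix $k\geq1$. Let $U_+$ be obtained from $T\times(\text{upper half of }D^2)$ by choosing $k$
disjoint small disks in the half disk and replacing the copy of the model over each by $U'$.
Perform the mirror image of this modification over the lower half. The result $\widehat U$ is the
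double of $U_+$ along $T\times(\text{diameter})$. Let $\widehat M$ be obtained from $M$ by replacing
$G\cdot U$ with $G\times_N\widehat U$. Both parts of Lemma \ref{block} hold for $U_+$ and
$\widehat U$, as these are unions of copies of $U'$ along sets $T\times(\text{arc})$. The collapse maps
identify the homology of $\widehat M$ with that of $M$.

\begin{proposition}\label{surgery}
(1) The manifold $\widehat M$ has a $G$-invariant symplectic form. With $\Delta(t)=t-1+t^{-1}$, its
Seiberg-Witten invariant is
$$
sw_{\widehat M}=sw_M\cdot\prod_{g\in G/N}\Delta\big(\exp(2[gT])\big)^{2nk}.
$$

Suppose further that $m\leq2$ or $m=n=3$.

(2) Let $Z\subset M$ be a compact connected submanifold of codimension $0$ whose boundary misses
$G\cdot U$. Assume that for each $gT\subset Z$, all loops on the push-off of $gT$ are null-homotopic in
$Z\setminus G\cdot T$. Then the surgery does not change $\pi_1(Z)$.

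(3) If $M$ and $\widehat M$ are simply connected, they are equivariantly homeomorphic.
\end{proposition}

\begin{proof}
(1) The tori $\Sigma_j$ and their mirror images may be taken $C^1$-close to $T$, so they are
symplectic. They project to disjoint embedded symplectic tori in the smooth part of $M/G$. There the
operation is an ordinary knot surgery, which inserts $(\s^1/\Z_m)\times Y$ or its mirror image.
Both trefoils are fibered, so this is a symplectic sum \cite{FS1,Go}. The sum may be formed with any
oriented identification of the two tori and any framings, by scaling and Moser's theorem, so the
gluing (\ref{glue}) is allowed. We pull the resulting form back to $\widehat M$.

The manifold $\widehat M$ itself arises from $M$ by $2nk$ trefoil surgeries for each $gT$, along
tori homologous to $gT$. Each multiplies the Seiberg-Witten invariant by $\Delta(\exp(2[gT]))$.
This is the formula of \cite{FS1}. By the product formula along $3$-tori \cite{T} together with
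\cite{MT}, it holds for every torus of square zero which is nonzero in real homology, with no
assumption on fundamental groups.

(2) The groups $\pi_1(U)$ and $\pi_1(\widehat U)$ are normally generated by $\pi_1(T)$. So both
before and after the surgery, van Kampen's theorem gives the quotient of $\pi_1(Z\setminus G\cdot T)$ by the
normal closure of the images of the groups $\pi_1(g\,\partial U)$.

(3) The boundary of $U_+\times[0,1]$ is the union of $T\times(\text{semicircle})\times[0,1]$, which is a copy
of $U$, and a copy of $\widehat U$. Attaching $G\times_N(U_+\times[0,1])$ to $M\times[0,1]$
along $G\cdot U\times\{1\}$, we get a $G$-cobordism $W$ from $M$ to $\widehat M$. By Lemma \ref{block}, $W$ is
simply connected and $C_\ast(W,M)$ is acyclic, with trivial torsion in $Wh(G)$. Hence $W$ is an
$h$-cobordism.

Remove from $W$ the product of $[0,1]$ with an invariant union of small open balls around the non-free
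points of $M$. What remains is a simply connected $h$-cobordism, a product along its boundary, on
which $G$ acts freely. The quotient is an $s$-cobordism with finite fundamental group $G$. By Freedman's
theorem (\cite{FQ}, Theorem 7.1A), the product structure on its boundary extends to a topological
product structure. We lift this structure and restore the balls. (Compare the use of ribbon knots in
\cite{K}.)
\end{proof}

We return to a Mukai action of $G$ on $S$. Let us say that $r$ is {\em realized} if there are
infinitely many pairwise non-diffeomorphic $X$ as in Theorem \ref{main} (1). This property passes to
subgroups of $G$. By (F1), the stabilizer of an admissible torus $T\subset S$ satisfies $m\leq2$ or
$m=n=3$ unless it is $(\Z_4)^2$. The translates of $T$ span an invariant isotropic lattice, so
they are all homologous by Lemma \ref{fixed}.

Suppose we perform the surgery on admissible tori $T_1,\dots,T_r$ with disjoint orbits and
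linearly independent classes. Since $sw_S=1$, the result $X$ has
\begin{equation}\label{sw}
sw_X=\prod_{i=1}^r\Delta\big(\exp(2[T_i])\big)^{k_i},
\end{equation}
where the $k_i$ are positive and can be made arbitrarily large. So the basic classes span a lattice of
rank $r$. The absolute values of the coefficients add up to $3^{k_1+\cdots+k_r}$, which
distinguishes infinitely many diffeomorphism types. By Proposition \ref{surgery} (3), $r$ is realized
provided that the manifold stays simply connected at each of the $r$ steps.

\begin{lemma}\label{collar}
Suppose $(\Z_4)^2\not\subset G$. Let $V\subset S$ be a compact, simply connected submanifold of
codimension $0$ whose translates are equal or disjoint, and whose boundary lies in the free part.
Let $T_1,\dots,T_q\subset\partial V$ be tori with linearly independent classes, which are symplectic
for a common invariant symplectic form, and such that the translates of each $T_i$ are equal or
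disjoint. Then $1,\dots,q$ are realized.
\end{lemma}

\begin{proof}
The normal direction to $\partial V$ frames each $T_i$ and makes it admissible. Using a thin
invariant collar, choose parallel copies $V_0\subset V_1\subset\dots\subset V_q$ of $V$, and move
$T_i$ to a level between $\partial V_{i-1}$ and $\partial V_i$. The tori remain symplectic and
their orbits become disjoint.

Suppose that $V_{i-1}$, and hence $V_i$, is still simply connected after the surgeries on
$T_1,\dots,T_{i-1}$. The push-off of any translate of $T_i$ in $V_i$ slides along the collar into $V_{i-1}$
without meeting $G\cdot T_i$. By Proposition \ref{surgery} (2), $V_i$ is simply connected after the surgery on $T_i$.
Thus at every step the translates of $V_q$ are replaced by other simply connected manifolds with the
same boundary, and the closed manifold stays simply connected.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}}:

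\vspace{2mm}

For $r=0$ we take $X=S$. For $r\geq1$, (F2) allows us to work with any convenient Mukai action of
$G$, as long as both classes are treated for $Q_8$. Below, $\Omega$ is the holomorphic $2$-form and
$\kappa$ is an invariant K\"ahler form. For $\lambda\in\C$ and $\delta>0$, the form
\begin{equation}\label{form}
\omega=\text{Re}(\lambda\Omega)+\delta\kappa
\end{equation}
is invariant and symplectic, because $\Omega\wedge\kappa=0$. None of the groups in the first
three cases contains $(\Z_4)^2$.

\vspace{2mm}

{\it Case (1)}. $G=D_{10}$, $D_{12}$, $\Z_2\times D_8$, $A_{3,3}$ or $(\Z_2)^4$. We realize $r=1,2,3$.

Let $A$ be $\Z_5$, $\Z_6$, $\Z_2\times\Z_4$, $(\Z_3)^2$ or $(\Z_2)^2$ respectively. Take a rational
elliptic surface $R$ which has $A$ as a group of sections. In the first four cases it is one of
Beauville's surfaces \cite{Be}. Write it in minimal Weierstrass form $y^2=f(x,t)$, so that the fiber
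$E_0$ over $t=0$ is smooth. In the last case take $f=x(x-1)(x-2-t^2)$.

For small $\epsilon>0$, let $S$ be the pull-back of $R$ by $t=\epsilon(u+u^{-1})$. This double cover is
branched along two smooth fibers. So $S$ is a $K3$ surface, and
$$
\Omega=\frac{du}{u}\wedge\frac{dx}{y}.
$$
This form is fixed by the translations by $A$ and by $\iota:(x,y,u)\mapsto(x,-y,u^{-1})$. In the last
case it is also fixed by the automorphism $\sigma:u\mapsto-u$. These maps generate $G$.

Let $V\subset S$ be the part over the disk $\{2\leq|u|\leq\infty\}$. It is isomorphic to the complement
of a neighborhood of a smooth fiber in $R$, so it is simply connected. It is disjoint from $\iota V$.
Its stabilizer, $A$ or $A\times\langle\sigma\rangle$, acts freely on $\partial V$.

The fibers in $\partial V$ are close to $E_0$. For a primitive class $c\in H_1(E_0;\Z)$, let
$T_c\subset\partial V$ be the union, over the circle $|u|=2$, of the circle subgroups of the fibers in the class
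$c$. Over this circle a torsion section either lies in $T_c$ or misses it, and $\sigma$ preserves
$T_c$. So the translates of $T_c$ are equal or disjoint. If $\tau\in\R/\Z$ parametrizes the
subgroups and $\varpi_c(u)$ is the period of $dx/y$ over $c$, then
\begin{equation}\label{period}
\Omega|_{T_c}=i\,\varpi_c(u)\,d(\arg u)\wedge d\tau .
\end{equation}
As $\epsilon\rightarrow0$, the function $\varpi_c$ converges uniformly to the corresponding period of $E_0$.

Let $T_1,T_2$ be the tori given by a basis of $H_1(E_0;\Z)$, and let $T_3$ be a fiber in $\partial V$.
For small $\epsilon$, the integrals of $\Omega$ over $T_1$ and $T_2$ are linearly independent over $\R$,
and for a suitable $\lambda$ the form $\text{Re}(\lambda\Omega)$ vanishes nowhere on either torus.
On $T_3$ the form $\Omega$ vanishes and $\kappa$ is positive. So the three classes are
independent, and the three tori are symplectic for (\ref{form}) when $\delta$ is small. Lemma
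\ref{collar} applies.

\vspace{2mm}

{\it Case (2)}. $G=(\Z_2)^2\wr\Z_2$. We realize $r=1,2$.

For small $\epsilon>0$, let $S$ be the elliptic $K3$ surface
$$
y^2=x(x-1-\epsilon v)(x-1+\epsilon v),\qquad v=u^2+u^{-2},
$$
which has twelve fibers of type $I_2$. Define $\Omega$, $\iota$ and $V$ as in Case (1). The
$2$-torsion translations, $\iota$ and $\rho:u\mapsto iu$ all fix $\Omega$. They generate $G$:
the translations, $\iota$ and $\rho^2$ generate $(\Z_2)^4$, and the involution $\iota\rho$ permutes
a basis of this group freely. Again $V$ is disjoint from $\iota V$, and its stabilizer acts freely on
$\partial V$.

The fibers in $\partial V$ are smooth and close to the nodal cubic $y^2=x(x-1)^2$. Let $c$ be
the class of the lift of the circle $|x-1|=\frac12$ on which $y$ is close to $(x-1)\sqrt x$.
This class is invariant under the monodromy along $|u|=2$ and under $\rho$, and its period tends to
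$2\pi i$. Hence the torus $T_c$ is defined, its translates are equal or disjoint, and
(\ref{period}) holds. As before, $T_c$ and a fiber are independent in homology and symplectic for
a common form (\ref{form}).

It remains to see that $V$ is simply connected. Since there is a section, it suffices to show that
the vanishing cycles generate $H_1$ of the fiber over $u=2$. Follow the real axis from $u=2$
outwards until $\epsilon v=1$. The vanishing cycle $d$ of this path lies over the segment
$[0,1-\epsilon v]$, so $d\cdot c=\pm1$. Next follow the quarter circle from $2$ to $2i$, and then the
imaginary axis until $\epsilon v=-1$. Along the quarter circle the branch points $1\pm\epsilon v$
are exchanged by a half twist, which lifts to a Dehn twist about $c$. The second vanishing cycle
is therefore $\pm d\pm c$, and the two cycles generate. Lemma \ref{collar} applies.

\vspace{2mm}

{\it Case (3)}. $G=Q_8\ast Q_8$ or $Q_8$. We realize $r=1,2$.

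Let $Q_8\subset SU(2)$ be generated by $(x,y)\mapsto(ix,-iy)$ and $(x,y)\mapsto(y,-x)$.
For small $\epsilon\neq0$, the group $Q_8\ast Q_8=(Q_8\times Q_8)/\pm1$ has a Mukai action on the
smooth quartic
$$
x^4+y^4+z^2t^2+\epsilon(z^4+t^4)=0,
$$
where the two factors act on $(x,y)$ and on $(z,t)$. The first factor has $4$ fixed points. The other
class of $Q_8$-actions, with $2$ fixed points, is given by the action on $(x,y)$ of the double
plane with affine equation
$$
x^4+y^4+z^2+\epsilon\big(1+xy(x^4-y^4)\big)=0.
$$
Its branch sextic is smooth for small $\epsilon\neq0$, since it moves in a pencil whose member at
$\epsilon=\infty$ is smooth.

For the quartic we work in the chart $t=1$. In both cases let $V$ be the intersection of the surface
with the ball of radius $\frac12$ about the origin of $\C^3$. Then $V$ is a Milnor fiber of the weighted
homogeneous singularity $S_0=\{x^4+y^4+z^2=0\}$, so it is simply connected \cite{Mi}. On the
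double plane $V$ is invariant. On the quartic it has one other translate, which lies in
$\{|t|\leq\frac12|z|\}$ and is disjoint from it. The stabilizer $G_V$ acts on $\C^3$ by unitary
maps preserving $S_0$, the form $\Omega_0=dx\wedge dy/z$, and the weights $(1,1,2)$.

The $\C^\ast$-action with these weights makes $S_0\setminus\{0\}$ a principal bundle over an
elliptic curve $E_0$. Contracting $\Omega_0$ with the generating vector field gives the pull-back
of a nonzero holomorphic $1$-form on $E_0$. Therefore $G_V$ acts on $E_0$ by translations.
An element acting trivially on $E_0$ acts on the bundle by a constant, so $G_V$ acts freely on
$S_0\setminus\{0\}$.

Take two closed geodesics in $E_0$ which form a homology basis, and let $T_1,T_2$ be their
preimages in the link of $S_0$. The translates of each $T_i$ are equal or disjoint. The form
$\Omega_0$ restricts on $T_i$ to a real area form multiplied by a complex constant, and the two
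constants are linearly independent over $\R$. For small $\epsilon$, the link is carried to
$\partial V$ by an equivariant diffeomorphism $C^1$-close to the inclusion, and a suitable
multiple of $\Omega$ is close to $\Omega_0$. So the images of $T_1$ and $T_2$ satisfy the hypotheses of
Lemma \ref{collar}.

\vspace{2mm}

Since $w(G)\leq\min(3,\mu(G)-5)$, Cases (1)--(3) and (F3)(b) prove the theorem for all subgroups of
the groups treated so far, and give the values $w=3$ and $w=2$ listed in the introduction. Any
other group with $\mu(G)>5$ has $\mu(G)=6$ or contains $A_4$, so $w(G)\leq1$ by (F3)(c). In fact
$w(G)=1$, by (F3)(a) and Meyer's theorem that an indefinite lattice of rank at least $5$ has a
nonzero isotropic vector. One case remains.

\vspace{2mm}

{\it Case (4)}. $w(G)=1$. We realize $r=1$.

We first find an invariant elliptic fibration. Let $F\in\Lambda^G$ be a nonzero isotropic vector.
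Choose a positive definite plane in $(\Lambda^G\cap F^\perp)\otimes\R$ which lies in no proper
rational subspace of that space. The rational classes orthogonal to this plane form the space
$(\Lambda_G\otimes\Q)\oplus\Q F$. Choose a class $\kappa\in\Lambda^G\otimes\R$ of positive square
orthogonal to the plane. Then $\kappa\cdot F\neq0$, since the complement of a positive $3$-plane is
negative definite. So an integral class orthogonal to both the plane and $\kappa$ lies in $\Lambda_G$,
and is not a root.

By the surjectivity of the period map and the Torelli theorem, $G$ has a Mukai action on a $K3$
surface $S$ with this period plane and with K\"ahler class $\kappa$. The N\'eron-Severi lattice of $S$ is
negative semidefinite with a radical of rank $1$. Hence $S$ has algebraic dimension $1$, and its
algebraic reduction is an elliptic fibration $\pi:S\rightarrow\PP^1$, which is necessarily $G$-invariant
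(\cite{Hu}, Chapter 17).

A general fiber $T$, framed by the nearby fibers, is admissible for an invariant K\"ahler form.
Its stabilizer $N$ is the kernel of the action on $\PP^1$. Choose a disk $D\subset\PP^1$ which contains
$\pi(G\cdot T)$ in its interior and contains no critical value. The push-off of each $gT$ can be moved in
$S\setminus G\cdot T$ into $S\setminus\pi^{-1}(D)$. The latter is simply connected: its fundamental
group is a quotient of $\pi_1(T)$ because there are no multiple fibers, and its first homology
vanishes because $[T]$ is primitive. If $N\not\cong(\Z_4)^2$, then Proposition \ref{surgery} (2)
with $Z=S$, together with (\ref{sw}), shows that $r=1$ is realized.

Finally suppose that $(\Z_4)^2\subset G$. Since $\mu(G)>5$, the two groups have the same invariant
lattice, so $G\subset B$ by (F3)(d). The group $P$ consists of the matrices
$$
\begin{pmatrix}1&\alpha&\gamma\\0&1&\beta\\0&0&1\end{pmatrix},\qquad \alpha,\beta,\gamma\in\F_4 .
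$$
Such a matrix has order $4$ exactly when $\alpha\beta\neq0$, and its centralizer in $P$ is then one
of the three subgroups $N_\eta=\{\beta=\eta\alpha\}\cong(\Z_4)^2$, $\eta\in\F_4^\ast$. So these are the
only subgroups of $B$ isomorphic to $(\Z_4)^2$. Together they generate $P$. They are permuted
transitively by the diagonal matrices of $GL_3(\F_4)$, which normalize $B$.

Construct the fibration above for the whole group $B$, and let $N$ be the stabilizer in $B$ of
a general fiber. Since $G\not\cong P,B$, the group $G$ does not contain all three $N_\eta$. After
changing the embedding $G\subset B$ by an automorphism of $B$, we may therefore assume that
$G\cap N\not\cong(\Z_4)^2$. The preceding argument realizes $r=1$ for this action of $G$, and hence
for the given one by (F2). This completes the proof of Theorem \ref{main}.

\hfill $\Box$

\begin{remark}\label{exc}
Proposition \ref{surgery} (1) places no restriction on $N$. So for $G=P$ or $B$, both of which have
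$w(G)=1$, Case (4) still gives infinitely many symplectic $G$-manifolds with the integral
cohomology ring of $S$, the same action on cohomology, and basic classes spanning a lattice of rank
$1$. Any obstruction for these two groups would thus have to use simple connectivity, and not
merely the vanishing of $H_1$.
\end{remark}

\section{Proof of Theorem \ref{bound}}

Let $G$ act symplectically on $X$ with $b_2^+(X/G)=3$, and now put $\Lambda=H^2(X;\Z)$. The only
information on fixed points that we need concerns involutions.

\begin{lemma}\label{inv}
An involution $g\in G$ acts nontrivially on $\Lambda$, and its $(-1)$-eigenlattice contains no root.
\end{lemma}

\begin{proof}
By \cite{CK3}, Lemma 2.2, the fixed set of $g$ consists of $8$ points. So the trace of $g$ on
$\Lambda$ is $6$. For an involution of a closed simply connected $4$-manifold with nonempty finite fixed set,
Edmonds \cite{E} proved that $H^2$ is a sum of trivial and free $\Z[\Z_2]$-modules, and that
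$\alpha\cdot g\alpha$ is even for every $\alpha$ (see also \cite{C1}, Section 1). By the first
fact, the $(-1)$-eigenlattice is $(1-g)\Lambda$. By the second, and since $\Lambda$ is even,
$$
(\alpha-g\alpha)^2=2\alpha^2-2\,\alpha\cdot g\alpha\equiv0\pmod 4 . \qedhere
$$
\end{proof}

\noindent{\bf Proof of Theorem \ref{bound}}:

\vspace{2mm}

We correct the action on $\Lambda$ by a Weyl group, a familiar device in the theory of $K3$ surfaces
(cf. \cite{DIK}). The lattice $\Lambda_G$ is negative definite, so its roots form a finite, possibly
empty, root system $\Phi$. The Weyl group $W$ of $\Phi$ acts on $\Lambda$, fixes $\Lambda^G$ pointwise, and is
normalized by $G$. Fix a set of positive roots $\Phi^+$. Since $W$ acts simply transitively on such
sets, the isometry induced by $g\in G$ factors uniquely as $w_g\,g'$, with $w_g\in W$ and
$g'\Phi^+=\Phi^+$. The map $g\mapsto g'$ is a homomorphism. Let $C$ be its kernel and $G'$ its image.

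An involution in $C$ would act on $\Lambda$ as an element of $W$. The $(-1)$-eigenspace of an
involution in a finite Weyl group is spanned by roots, so this would contradict Lemma \ref{inv}.
Hence $C$ has odd order.

The group $G'$ fixes $\Lambda^G$ pointwise. It also fixes the sum of the positive roots, which is
orthogonal to no element of $\Phi$. Therefore $\Lambda_{G'}$ is a sublattice of $\Lambda_G$ without roots.
By (F1), $G'\cong G/C$ is induced by a Mukai action. Lemma \ref{fixed} gives
$$
L_X\subset\Lambda^G\subset\Lambda^{G'},
$$
so $r_X\leq w(G/C)$. The second assertion of the theorem follows from this and Theorem \ref{main}.

\hfill $\Box$

\section{The Groups $N_{72}$, $M_9$ and Proof of Theorem \ref{mu}}

If $\mu(G)>5$, then $w(G)\geq1$ and Theorem \ref{main} provides the action. If $\mu(G)=5$ and $G$ has
no nontrivial normal subgroup of odd order, then $r_X=0$ by Theorem \ref{bound}. By (F3)(e), it remains
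to prove that $r_X=0$ when $G=N_{72}$ or $M_9$ acts symplectically with $b_2^+(X/G)=3$.

In these cases $G=E\rtimes Q$, where $E=(\Z_3)^2$ and $Q=D_8$ or $Q_8$. The central involution $t$ of
$Q$ inverts $E$. Each orbit of $Q$ on the nontrivial characters of $E$ has at least $4$ elements.

Fix an invariant compatible almost complex structure. We use the following facts from \cite{CK3},
Section 2 (Lemmas 2.2 and 2.3 and the discussion preceding them), which rest on \cite{CK1}.
\begin{itemize}
\item An involution has exactly $8$ fixed points, and an element of order $4$ has exactly $4$.
\item The fixed curves of all nontrivial elements lie in one pseudoholomorphic curve, in which
every embedded torus is a connected component.
\item The fixed set of an element of order $3$ consists of some tori, $k$ spheres of square $-2$,
$u$ points with local representation in $SL_2(\C)$, and $3v+k$ other points, where $u,v\geq 0$ and
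$2u+3v=12$.
\end{itemize}
An involution acts by $-1$ at each of its fixed points. So an isotropy group contains at most one
involution, and that involution is central in it.

\begin{lemma}\label{nofix}
The subgroup $E$ has no fixed point.
\end{lemma}

\begin{proof}
At a fixed point $p$ of $E$, the tangent space is the sum of two independent characters $\chi_1,\chi_2$.
Exactly two fixed curves of subgroups of $E$ pass through $p$, and they cross transversely. Neither
can be a torus, so both are $(-2)$-spheres. Each is $E$-invariant and contains exactly one further
fixed point of $E$. Continuing in this way, we obtain a cycle $Z$ of $(-2)$-spheres, with $Z^2=0$. Two
such cycles are equal or disjoint. By Lemma \ref{fixed}, all translates of $Z$ are homologous.

On a simply connected $E$-space, an equivariant line bundle with $c_1=0$ has the same weight at all
fixed points, because the kernel of $H^2_E\rightarrow H^2$ comes from $H^2(BE)$. Applying this to
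$\det TX$ on each sphere, we see that $\det TX$ has the same nontrivial weight $\chi_1\chi_2$ at all nodes of $Z$.
As the $Q$-orbit of this character has at least $4$ elements, there are three distinct translates
$Z,Z',Z''$.

Consider the $E$-equivariant line bundle on $X$ associated with $Z-Z'$. It has $c_1=0$. Its weight
at $p$ is the product $\chi_1\chi_2$ of the two normal weights, while its weight at a node of $Z''$
is trivial. This is a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{mu}}:

\vspace{2mm}

Let $1\neq g\in E$. The group $\langle E,t\rangle/\langle g\rangle\cong S_3$ acts on $\Fix(g)$. The action
is free, by Lemma \ref{nofix} and because the involutions in $\langle E,t\rangle$ do not commute with
$g$. It preserves orientations, so it also permutes the fixed spheres freely. Thus $u$ and $k$ are
divisible by $6$, and $(u,v)=(6,0)$ or $(0,4)$. The Lefschetz number $u+3v+3k$ of $g$ is at most $24$.
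So it is $6$, $12$ or $24$, and in the last case $k=6$.

The four subgroups of order $3$ in $E$ can be arranged in two conjugate pairs. Let
$\lambda_1\leq\lambda_2$ be their Lefschetz numbers. A character of $E$ whose kernel belongs to the first pair
occurs in $H^\ast(X;\C)$ with multiplicity
$$
\frac{24+\lambda_1-2\lambda_2}{9}.
$$
This is a nonnegative integer only for $(\lambda_1,\lambda_2)=(6,6)$ or $(24,24)$. In the second case
$E$ would act trivially on homology while moving a $(-2)$-sphere off itself, which is impossible.
Hence $\Fix(g)$ consists of six points and possibly some tori.

The group $N_{72}$ also has elements $gs$ of order $6$, where $s$ is one of the three involutions
commuting with $g$. These involutions are conjugate under $E$. The normalizer of $\langle g\rangle$ has order
$36$ and permutes the six isolated fixed points of $g$. The stabilizer of such a point has order at
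least $6$ and does not contain $E$. So it contains an involution, which is unique and commutes with $g$.
Consequently $s$ fixes exactly two of the six points. On each fixed torus of $g$ it has $0$ or $4$ fixed
points, so $|\Fix(gs)|\equiv2\pmod4$. Since $g$ permutes the eight fixed points of $s$, we also have
$|\Fix(gs)|\in\{2,5,8\}$. Therefore $|\Fix(gs)|=2$.

We have shown that the elements of order $2,3,4,6$ have Lefschetz numbers $8,6,4,2$, as they do in
a Mukai action \cite{Mu}. So $\dim H^\ast(X;\R)^G=\mu(G)=5$, and $H^2(X;\R)^G$ is positive
definite. By Lemma \ref{fixed}, $r_X=0$.

\hfill $\Box$

\end{document}
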